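\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[scale=0.8]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Rx}{\mathcal{R}}
\newcommand{\Net}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\tle}{\precsim_{(x_n)}}
\newcommand{\tl}{\prec_{(x_n)}}
\newcommand{\te}{\sim_{(x_n)}}
\newcommand{\TS}{T^{1,S}_{(x_n)}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A pigeonhole proof of the tier characterization\\ of strongly endotactic reaction networks}
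\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The complexes of a reaction network can be ranked geometrically, by a linear functional, or analytically, by the growth of their monomials along a sequence of states. The first ranking leads to strongly endotactic networks, and the second to ``tiers.'' Anderson, Cappelletti, Kim, and Nguyen joined the two by proving that a network is strongly endotactic exactly when it is tier descending. Their proof expands the logarithm of the sequence over a hierarchy of scales.

We prove the same theorem using only the pigeonhole principle: round down the logarithms of two suitable terms of the sequence, and subtract. The resulting integer vector ranks the complexes exactly as the tiers do. The same vector shows at once that proper tier sequences are transversal. We also give a short proof of the Lyapunov estimates through which the theorem is applied.
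\end{abstract}

\section{Introduction}

Reaction networks describe populations of interacting chemical species, by means of differential equations when molecules are plentiful and of Markov chains when they are scarce. Under deterministic mass action kinetics, the rate of a reaction in the state $x$ is a multiple of the monomial $x^y$, where $y$ is the complex that the reaction consumes. To decide whether a species can die out or grow without bound, one therefore needs to know which monomials are largest in extreme states.

Two approaches to this question concern us here. In \cite{A:boundedness,A:single}, Anderson sorted the complexes into \emph{tiers} according to the growth of their monomials along a sequence of states, and so proved the Global Attractor Conjecture for networks with one linkage class. The method remains in use; see \cite{AACLM} for a recent instance. In \cite{GMS}, Gopalkrishnan, Miller, and Shiu proved permanence for \emph{strongly endotactic} networks. These form a subclass of the endotactic networks of Craciun, Nazarov, and Pantea \cite{CNP}, and are defined by ranking the complexes with linear functionals $y\mapsto\scal{w}{y}$. The main theorem of Anderson, Cappelletti, Kim, and Nguyen \cite[Theorem 4.2]{ACKN}, which is Theorem \ref{thm:main} below, describes this class in terms of tiers.

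The difficulty in that theorem is to find, for a given sequence $(x_n)_{n=0}^\infty$, a single vector $w$ that reproduces its tiers, ties included. In \cite[Lemma 4.4]{ACKN}, repeated normalization and extraction of subsequences give an expansion of $\ln(x_n)$ over as many as $d$ separated scales, $d$ being the number of species. The expansion is close in spirit to the jets of \cite{GMS}. An induction relates its directions to the tiers, and a further recursion chooses weights that merge those directions into $w$.

We know of no other proof of the theorem in the literature, but two related constructions should be credited. Anderson \cite[Theorem 3.9]{A:boundedness} used Stiemke's theorem of the alternative to obtain a functional that is constant on each tier and whose coefficients have prescribed signs. Closest to the present paper is the work of Feliu \cite[proof of Proposition 2.3]{Feliu}. For sequences approaching the boundary of the orthant, she finds a functional that singles out the top tier by splitting the logarithm into a bounded component, in the span of the differences of top tier complexes, and an orthogonal component. She does not treat Theorem \ref{thm:main}, but her argument can be adapted to it (see Remark \ref{rem:real}).

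The proof given here needs no scales, no duality theorem, and no subspaces or projections. We take
\[
w=\lfloor\ln(x_n)\rfloor-\lfloor\ln(x_m)\rfloor
\]
for two indices $m$ and $n$ supplied by the pigeonhole principle. Solving linear equations by subtracting two integer points with the same image is a classical device, familiar from the proof of Siegel's lemma \cite[Section 2.9]{BG}. Our contribution is to notice that, after rounding, it applies to tiers. We also shorten the proofs of the results that accompany the theorem in \cite{ACKN}.
\begin{enumerate}
\item Transversality of proper tier sequences \cite[Lemma 4.1]{ACKN}, deduced there from Anderson's theorem, can be read off from the formula for $w$.
\item The Lyapunov estimates \cite[Lemma 4.5 and Proposition 4.6]{ACKN}, which are the only other use of the expansion, follow from a rescaling. Thus the expansion can be dispensed with altogether.
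\end{enumerate}

The paper is arranged as follows. Sections \ref{sec:background} and \ref{sec:SE} fix the notation and recall what a strongly endotactic network is. Section \ref{sec:tiers} introduces tiers and contains all the proofs, none of which relies on a cited result.

\section{Background}\label{sec:background}

\subsection{Notation}

We write $\scal{v}{w}$ for the scalar product on $\RR^d$, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the usual norms. The logarithm, the exponential, and the floor $\lfloor\cdot\rfloor$ act on vectors entry by entry. For $x\in\RR^d_{>0}$ and $v\in\RR^d$ we set $x^v=\prod_{i=1}^d x_i^{v_i}$, so that
\[
\ln(x^v)=\scal{\ln(x)}{v}.
\]

\subsection{Reaction networks}

Our setting is that of \cite{ACKN}. A \emph{reaction network} $\Net=(\Sp,\Cx,\Rx)$ consists of a set $\Sp$ of $d$ \emph{species}, a finite set $\Cx\subset\ZZ^d_{\geq0}$ of \emph{complexes}, and a set $\Rx$ of \emph{reactions}. A reaction is an ordered pair of distinct complexes, written $y\to y'$, and $y$ is its \emph{source}. The set of all sources is denoted by $\Cx^S$. In examples we write complexes as sums of species, so that $(0,0,2)$ becomes $2C$ when $\Sp=\{A,B,C\}$.

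The vectors $y'-y$ with $y\to y'\in\Rx$ span the \emph{stoichiometric subspace} $S$. Thus $w\notin S^\perp$ means that $\scal{w}{y'-y}\neq0$ for at least one reaction $y\to y'$.

\section{Strongly endotactic networks}\label{sec:SE}

We use the notion of \cite{GMS} in the form adopted in \cite{ACKN}. For $w\in\RR^d$, call $y\in\Cx^S$ \emph{$w$-maximal} if $\scal{w}{z-y}\leq0$ for every $z\in\Cx^S$.

\begin{definition}\label{def:SE}
A reaction network is \emph{strongly endotactic} if each $w\notin S^\perp$ has these two properties:
\begin{enumerate}
\item every reaction $y\to y'$ with $w$-maximal source satisfies $\scal{w}{y'-y}\leq0$;
\item some reaction $y\to y'$ with $w$-maximal source satisfies $\scal{w}{y'-y}<0$.
\end{enumerate}
\end{definition}

\section{Tiers}\label{sec:tiers}

Subsection \ref{sec:def} recalls the terminology of \cite{ACKN}. The characterization is proved in subsection \ref{sec:main}, and the Lyapunov estimates in subsection \ref{sec:lyapunov}.

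\subsection{Definitions}\label{sec:def}

\begin{definition}
A \emph{tier sequence} is a sequence $(x_n)_{n=0}^\infty$ in $\RR^d_{>0}$ such that $\|\ln(x_n)\|_\infty\to\infty$ and $x_n^{y'-y}$ has a limit in $[0,\infty]$ for all $y,y'\in\Cx$. We write
\[
y'\tl y\quad\text{if }\lim_{n\to\infty}x_n^{y'-y}=0,
\qquad\qquad
y'\te y\quad\text{if }0<\lim_{n\to\infty}x_n^{y'-y}<\infty,
\]
and $y'\tle y$ if either relation holds.
\end{definition}

For any two complexes, exactly one of $y'\tl y$, $y'\te y$, and $y\tl y'$ is true. The equivalence classes of $\te$, listed in decreasing order, are the \emph{tiers}. The \emph{source tier 1} is
\[
\TS=\{y\in\Cx^S : z\tle y\text{ for every }z\in\Cx^S\}.
\]

\begin{definition}
A tier sequence is \emph{transversal} if some reaction joins complexes of different tiers. It is \emph{proper} if all the differences $x_n-x_m$ lie in $S$.
\end{definition}

\begin{definition}\label{def:TD}
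A tier sequence is \emph{tier descending} if it has these two properties:
\begin{enumerate}
\item every reaction $y\to y'$ with $y\in\TS$ satisfies $y'\tle y$;
\item some reaction $y\to y'$ with $y\in\TS$ satisfies $y'\tl y$.
\end{enumerate}
A reaction network is \emph{tier descending} if each of its transversal tier sequences is.
\end{definition}

\subsection{Strongly endotactic networks and their tiers}\label{sec:main}

The result to be proved is the following.

\begin{theorem}[Anderson, Cappelletti, Kim, and Nguyen]\label{thm:main}
For every reaction network, being strongly endotactic is equivalent to being tier descending.
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lem:round}
For every tier sequence $(x_n)_{n=0}^\infty$ there are indices $m<n$ such that the vector
$w=\lfloor\ln(x_n)\rfloor-\lfloor\ln(x_m)\rfloor$
is nonzero and, for all $y,y'\in\Cx$,
\begin{equation}\label{eq:match}
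\scal{w}{y'-y}=0\quad\text{if }y'\te y,
\qquad\qquad
\scal{w}{y'-y}<0\quad\text{if }y'\tl y.
\end{equation}
\end{lemma}

\begin{example}
For the network
\[
0\to A\to B\to 2C\to 0,
\]
the sequence given by $\ln(x_n)=(n^2,\,n+1,\,n/2)$ has tiers $\{A\}$, $\{B,2C\}$, and $\{0\}$. The two obvious candidates for $w$ both fail. The limiting direction $(1,0,0)$ of $\ln(x_n)$ merges the last two tiers, while $\ln(x_n)$ itself separates $B$ from $2C$. Now let $k_n=\lfloor\ln(x_n)\rfloor$. The scalar product of $k_n$ with $B-2C=(0,1,-2)$ is $1$ for even $n$ and $2$ for odd $n$, so it cancels between indices of equal parity. The vector $w=k_2-k_0=(4,2,1)$ gives $A$, $B$, $2C$, and $0$ the values $4$, $2$, $2$, and $0$, as desired.\hfill$\square$
\end{example}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Let $k_n=\lfloor\ln(x_n)\rfloor$. For $y,y'\in\Cx$, the number $\scal{k_n}{y'-y}$ is an integer, and it differs from $\ln(x_n^{y'-y})$ by at most $\|y'-y\|_1$. Hence it takes only finitely many values if $y'\te y$, and it tends to $-\infty$ if $y'\tl y$.

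There are finitely many pairs of complexes. By the pigeonhole principle, there is therefore an infinite set $I$ of indices on which $n\mapsto\scal{k_n}{y'-y}$ is constant for every pair with $y'\te y$. Fix $m\in I$. Then $w=k_n-k_m$ satisfies the equalities in \eqref{eq:match} for all $n\in I$, and the inequalities for all large $n$. It is also nonzero for large $n$, since $\|k_n\|_\infty\to\infty$.
\end{proof}

It remains to compare the definitions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a vector $w$ and a tier sequence $(x_n)_{n=0}^\infty$ satisfy \eqref{eq:match}. Exchanging $y$ and $y'$ shows that $\scal{w}{y'-y}>0$ if $y\tl y'$, so both implications in \eqref{eq:match} are equivalences. In particular, $\TS$ is the set of $w$-maximal complexes, and
\begin{enumerate}
\item[(a)] the sequence is transversal if and only if $w\notin S^\perp$;
\item[(b)] the sequence is tier descending if and only if $w$ has the two properties in Definition \ref{def:SE}.
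\end{enumerate}

Let the network be strongly endotactic, and take a transversal tier sequence. Lemma \ref{lem:round} gives a vector $w$ satisfying \eqref{eq:match}. By (a) we have $w\notin S^\perp$, so by (b) the sequence is tier descending.

Conversely, let the network be tier descending, and take $w\notin S^\perp$. Put $x_n=e^{nw}$. Since $w\neq0$ and $x_n^{y'-y}=e^{n\scal{w}{y'-y}}$, this is a tier sequence satisfying \eqref{eq:match}. It is transversal by (a), and hence tier descending. By (b), $w$ has the two required properties.
\end{proof}

The explicit form of $w$ also yields \cite[Lemma 4.1 and Corollary 4.3]{ACKN}. The argument is a rounded version of the monotonicity of the logarithm, which has been used for reaction networks since Horn and Jackson \cite{HJ}.

\begin{corollary}\label{cor:proper}
Every proper tier sequence is transversal. Consequently, all proper tier sequences of a strongly endotactic network are tier descending, and when $S=\RR^d$ this property characterizes strongly endotactic networks.
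\end{corollary}

\begin{proof}
Given a proper tier sequence, take $m$, $n$, and $w$ from Lemma \ref{lem:round}. The function $t\mapsto\lfloor\ln t\rfloor$ is nondecreasing, so each nonzero entry of $w$ has the same sign as the corresponding entry of $x_n-x_m$. As $w\neq0$, we get $\scal{w}{x_n-x_m}>0$. Since $x_n-x_m\in S$, it follows that $w\notin S^\perp$, and the sequence is transversal by (a). The other claims now follow from Theorem \ref{thm:main} and the fact that every tier sequence is proper when $S=\RR^d$.
\end{proof}

\begin{remark}\label{rem:real}
Lemma \ref{lem:round} uses that complexes are integer vectors, as they are by definition in \cite{ACKN}. In return it produces an integer vector $w$, so every tier structure is that of a sequence $(n^{w_1},\dots,n^{w_d})$, $n\geq1$, with integer exponents.

To go beyond \cite{ACKN} and allow real complexes, one can apply the projection of Feliu \cite{Feliu} to all tiers at once. Let $L$ be the span of the differences $y'-y$ with $y'\te y$. Then $\scal{\ln(x_n)}{v}$ is bounded for each $v\in L$. Letting $v$ run through an orthonormal basis of $L$ shows that the orthogonal projection $b_n$ of $\ln(x_n)$ onto $L$ is bounded. Hence $w=\ln(x_n)-b_n$ satisfies \eqref{eq:match} for large $n$.
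\end{remark}

\subsection{Tier sequences and Lyapunov estimates}\label{sec:lyapunov}

Along a positive solution of the mass action equation $\dot x=\sum_{y\to y'\in\Rx}\kappa_{y\to y'}x^y(y'-y)$, the derivative of the usual Lyapunov function $\sum_i x_i(\ln x_i-1)$ equals
\[
\sum_{y\to y'\in\Rx}\kappa_{y\to y'}\,x^y\ln(x^{y'-y}).
\]
The applications of Theorem \ref{thm:main} in \cite{ACKN} pass through estimates on sums of this kind. We obtain these estimates by comparing each term with
\[
M(x)=\max_{z\in\Cx^S}x^z.
\]
A comparison of this type, with all complexes in place of the sources, was used by Boros and Hofbauer \cite[Section 5]{BH} and by Feliu \cite{Feliu}. The next lemma shows that the sources suffice.

\begin{lemma}\label{lem:bound}
If $\Net$ is tier descending, then there is $K>0$ such that
\[
x^y\ln(x^{y'-y})\leq K M(x)\qquad\text{for all }x\in\RR^d_{>0}\text{ and }y\to y'\in\Rx.
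\]
\end{lemma}

\begin{proof}
Since $\Rx$ is finite and $\ln t\leq t$, it is enough to find, for a fixed reaction $y\to y'$, a constant $K>0$ with $\ln(x^{y'-y})\leq K\ln(M(x)/x^y)$ for all $x$. If there is none, then for each $n\geq1$ some $x_n\in\RR^d_{>0}$ satisfies
\[
\ln(x_n^{y'-y})>n\ln\bigl(M(x_n)/x_n^y\bigr)\geq0.
\]
Raising all entries of $x_n$ to a power $t>0$ multiplies both logarithms by $t$, so we may assume that $\ln(x_n^{y'-y})=n$. Then $\|\ln(x_n)\|_\infty\to\infty$ and $M(x_n)/x_n^y<e$. By compactness of $[0,\infty]$, some subsequence is a tier sequence. Along it, $y$ belongs to source tier 1 and $y'$ lies in a strictly higher tier than $y$. This subsequence is transversal and violates the first property in Definition \ref{def:TD}, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lyapunov}
Let $(x_n)_{n=0}^\infty$ be a transversal tier sequence of a tier descending network. Let $y^\star\to y^{\star\star}$ be a reaction with $y^\star\in\TS$ and $y^{\star\star}\tl y^\star$, as provided by Definition \ref{def:TD}. Then, for all constants $c_{y\to y'}\in\RR$ and $\kappa_{y\to y'}\geq0$ with $\kappa_{y^\star\to y^{\star\star}}>0$,
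\begin{equation}\label{eq:lyapunov}
\lim_{n\to\infty}\ \sum_{y\to y'\in\Rx}\kappa_{y\to y'}\,\frac{x_n^y}{x_n^{y^\star}}\left(\ln(x_n^{y'-y})+c_{y\to y'}\right)=-\infty.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bound}, the term indexed by $y\to y'$ is at most $\kappa_{y\to y'}(K+|c_{y\to y'}|)M(x_n)/x_n^{y^\star}$, which is bounded because $y^\star\in\TS$. The term indexed by $y^\star\to y^{\star\star}$ tends to $-\infty$ because $y^{\star\star}\tl y^\star$.
\end{proof}

\begin{remark}
Multiplied by $x_n^{y^\star}$, the sum in \eqref{eq:lyapunov} is still negative for large $n$. It still tends to $-\infty$ if $x_n^{y^\star}$ is bounded away from zero, which is the case whenever $0\in\Cx^S$. Taking all $c_{y\to y'}=0$ therefore gives \cite[Proposition 4.6]{ACKN}. Keeping only $y^\star\to y^{\star\star}$ and one reaction $y\to y'$ with $y\tle y'$ gives \cite[Lemma 4.5]{ACKN}, and shows in addition that the dominating reaction $y^\star\to y^{\star\star}$ can be chosen independently of $y\to y'$.
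\end{remark}

\end{document}
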